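\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\let\setminus=\smallsetminus
\let\emptyset=\varnothing

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hypergraph containers from largest independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the hypergraph container theorem of Balogh--Morris--Samotij and Saxton--Thomason, in the form for spread measures due to Nenadov and Pham. The fingerprint of an independent set is a subset which minimises an explicit function, defined through the largest independent extension of that subset by vertices of a random set. One application of the Cauchy--Schwarz inequality shows that the resulting container is sparse. The proof needs no algorithm, no induction on the uniformity and no iteration, and it gives quadratic dependence on the uniformity.
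\end{abstract}

\section{Introduction}

The hypergraph container theorem says that if the edges of a hypergraph are evenly distributed, then its independent sets can be covered by a few sets, each of which spans few edges. It is due to Balogh, Morris, and Samotij \cite{BMS} and, independently, Saxton and Thomason \cite{ST}; the survey \cite{ICM} describes many of its uses. Among the later proofs are the efficient one of Balogh and Samotij \cite{BS}, the non-algorithmic one of Bernshteyn, Delcourt, Towsner, and Tserunyan \cite{BDTT}, and the short ones of Nenadov and Pham \cite{NP} and Campos and Samotij \cite{CS}. In this note we give a simpler proof, which uses nothing beyond linearity of expectation and the Cauchy--Schwarz inequality.

We work in the setting of \cite{NP}. Throughout, $\cH$ is a hypergraph on a set $V$ of $N$ vertices, identified with its set of edges, and $\cH[C]$ consists of the edges contained in $C$. A set is \emph{independent} if it contains no edge, and $\cH$ is an \emph{$(\le \ell)$-graph} if no edge has more than $\ell$ vertices. Writing $\langle X \rangle$ for the family of subsets of $V$ which contain $X$, we call a probability measure $\nu$ on $2^V$ \emph{$(p,K)$-uniformly-spread} if
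\[
    \nu(\langle X \rangle) \le K p^{|X|-1}/N \qquad \text{whenever } \emptyset \ne X \subseteq V.
\]
The notation $C = C(F)$ means that the \emph{container} $C$ depends on an independent set only through its \emph{fingerprint} $F$.

\begin{theorem} \label{thm:main}
    Given $\ell \in \mathbb{N}$ and $K, \eps > 0$, there is $T > 0$ with the following property. Let $p \in (0,1]$, and let $\cH$ be an $(\le \ell)$-graph which supports a $(p,K)$-uniformly-spread measure $\nu$. Then to each independent set $I$ one can assign sets $F$ and $C = C(F)$ with
    \[
        F \subseteq I \subseteq C, \qquad |F| \le TNp, \qquad \nu(\cH[C]) < \eps.
    \]
    For $\eps \le 1 \le K$, one can take $T = 4K\ell^2/\eps$.
\end{theorem}

This is \cite[Theorem 1.1]{NP}, with $I \subseteq C$ in place of $I \subseteq C \cup F$ and with a polynomial bound on $T$ in place of one exponential in $\ell^2$. The theorems of \cite{BMS,ST} correspond to the uniform measure on $\cH$. For $\eps = 1/2$, the edges meeting $V \setminus C$ have measure more than $1/2$, so $|C| < (1 - \frac{1}{2K})N$, and we recover the efficient container lemma as stated in \cite[Theorem C]{CS}. Campos and Cheng \cite{CC}, building on \cite{CS}, have recently given longer arguments in which the dependence on $\ell$ is linear, or logarithmic at the cost of a factor $\log N$. We do not match those bounds.

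\section{Proof}

Let $W$ be a random subset of $V$ of density $q = \ell p$. We first find a container $C$ such that, on average, $W \cap C$ can be made independent by deleting very few vertices. This step works for any hypergraph. We then show that such a set $C$ cannot span edges of large total measure.

The closest earlier argument is the proof of \cite[Theorem B]{CS}, to which we owe two ideas: to begin with a statement about arbitrary hypergraphs, and to judge a vertex by how likely it is to lie in a random independent set. There the random independent set is drawn from the hard-core model, and reaching the usual theorem takes an algorithm, a lower bound on the probability of a decreasing family \cite[Proposition 2.2]{CS}, and Janson's inequality. Our new ingredient is to use instead a \emph{largest} independent extension of the fingerprint by vertices of $W$. It comes already coupled with $W$, and its size is controlled by two evident inequalities, displayed in \eqref{eq:key}. Choosing fingerprints by an extremal property goes back to \cite{BDTT}. The second moment computed in \eqref{eq:second} is the standard one from Janson's inequality \cite{Janson}, and second moments of degrees in a random set play a similar role in \cite{RR,Schacht}.

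The first step is the following lemma. We abbreviate $S \cup \{v\}$ to $S + v$.

\begin{lemma} \label{lemma:main}
    Let $\cH$ be any hypergraph, let $q, \delta \in (0,1]$, and let $W \subseteq V$ contain each vertex independently with probability $q$. To each independent set $I$ one can assign sets $F$ and $C = C(F)$, with $F \subseteq I \subseteq C$ and $|F| \le qN/\delta$, and an independent set $J$, depending on $F$ and $W$, such that
    \[
        \Pr(v \in W \setminus J) \le \delta q \qquad \text{for all } v \in C.
    \]
\end{lemma}

\begin{proof}
    For an independent set $F$ and $U \subseteq V$, let $J_F(U)$ be a largest independent set which contains $F$ and is contained in $F \cup U$. All ties are broken by a fixed ordering of $2^V$. Define
    \[
        \phi(F) = \E |J_F(W)| \qquad \text{and} \qquad C(F) = \bigl\{ v \in V \colon \Pr\bigl(v \in J_F(W + v)\bigr) \ge 1 - \delta \bigr\}.
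    \]
    Conditioned on $v \in W$, the set $W$ is distributed as $W + v$. Hence $J = J_F(W)$ satisfies $\Pr(v \in W \setminus J) \le \delta q$ for all $v \in C(F)$.

    Given $I$, choose $F \subseteq I$ to minimise $\phi(F) - (1-\delta)|F|$. Since $\phi(F) \ge |F|$, comparing $F$ with the empty set gives
    \[
        \delta |F| \le \phi(F) - (1-\delta)|F| \le \phi(\emptyset) \le \E|W| = qN.
    \]

    It remains to check that $I \subseteq C(F)$. Clearly $F \subseteq C(F)$, so let $v \in I \setminus F$. The set $J_{F+v}(W)$ is a candidate for $J_F(W+v)$, and $J_F(W+v) \setminus \{v\}$ is a candidate for $J_F(W)$. Therefore
    \begin{equation} \label{eq:key}
        |J_{F+v}(W)| \le |J_F(W+v)| \le |J_F(W)| + \ind[v \in J_F(W+v)].
    \end{equation}
    Taking expectations, and then comparing the minimiser $F$ with $F + v$, we get
    \[
        \Pr\bigl(v \in J_F(W+v)\bigr) \ge \phi(F+v) - \phi(F) \ge 1 - \delta.
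    \]
    Thus $v \in C(F)$.
\end{proof}

A single application of the lemma now gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    By decreasing $\eps$ and increasing $K$, we may assume $\eps \le 1 \le K$. Set $q = \ell p$ and $\delta = \eps/(4K\ell)$, so that $qN/\delta = TNp$ for $T = 4K\ell^2/\eps$. If $q > 1$, then $F = C = I$ will do. Otherwise, take $F$, $C$ and $J$ from Lemma \ref{lemma:main}. We only have to show that $\mu = \nu(\cH[C])$ is less than $\eps$.

    Below, $A$ and $B$ range over the edges of $\cH[C]$. Define
    \[
        w(A) = \nu(A) \, q^{-|A|} \, \ind[A \subseteq W], \qquad d(v) = \sum_{A \ni v} w(A), \qquad D = (W \cap C) \setminus J,
    \]
    and note that $\E\, w(A) = \nu(A)$ and $\E|D| \le \delta q N$. As $J$ is independent, every $A \subseteq W$ meets $D$, so $\sum_A w(A) \le \sum_{v} \ind[v \in D] \, d(v)$. Taking expectations and applying the Cauchy--Schwarz inequality, we obtain
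    \begin{equation} \label{eq:cs}
        \mu^2 \le \E|D| \cdot \sum_{v \in V} \E\bigl[d(v)^2\bigr].
    \end{equation}
    Grouping the edges $B$ according to $X = A \cap B$, and using that $\nu$ is uniformly-spread, gives
    \begin{equation} \label{eq:second}
        \E\bigl[d(v)^2\bigr]
        = \sum_{A, B \ni v} \frac{\nu(A)\nu(B)}{q^{|A \cap B|}}
        \le \sum_{A \ni v} \nu(A) \sum_{X \colon v \in X \subseteq A} \frac{K p^{|X|-1}}{N q^{|X|}}
        \le \frac{3K}{qN} \sum_{A \ni v} \nu(A),
    \end{equation}
    where the last step holds because $\sum_X (p/q)^{|X|-1} = (1 + 1/\ell)^{|A|-1} < 3$. Each edge has at most $\ell$ vertices, so the sum of \eqref{eq:second} over all $v$ is at most $3K\ell\mu/(qN)$. Now \eqref{eq:cs} yields $\mu^2 \le 3K\ell\delta\mu$, and hence $\mu \le 3\eps/4 < \eps$.
\end{proof}

\paragraph{Remark.} When $q \le 1$, the container can be recovered from any set $\hat F$ with $F \subseteq \hat F \subseteq I$, as in \cite[Lemma 2.1]{NP}. Indeed, $F$ is the first minimiser among the subsets of $I$, so it is also the first minimiser among the subsets of $\hat F$.

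\end{document}
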